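\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\title{Permutation anticoncentration for all multiplicity profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $A$ and $B$ be multisets of $n$ real numbers, and let $S=\sum_i a_ib_{\pi(i)}$ for a uniformly random permutation $\pi$. For every pair of multiplicity profiles, we determine the largest possible point mass of $S$ up to an absolute constant. In particular, we remove the subpolynomial losses from two theorems of Hunter, Pohoata and Zhu, and we settle the range that those theorems exclude. When distinct entries are at least $1$ apart, the same bounds hold for unit intervals.

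We also bound the concentration of $S$ by a product of two concentration probabilities, one for a random walk with steps in $A$ and one for a walk with steps in $B$. This gives arbitrarily strong bounds as the additive structure of $A$ and $B$ decreases, answering a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

Arrange real numbers $a_1,\dots,a_n$ in all $n!$ orders. How many of these arrangements can lie on a hyperplane $b_1x_1+\dots+b_nx_n=y$, if we are told only which of the $a_i$, and which of the $b_j$, are equal to one another? Equivalently, for multisets $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$ and a uniformly random permutation $\pi$ of $[n]$, we want to bound $Q[S]$, where
\[
S=\sum_{i=1}^n a_ib_{\pi(i)}\qquad\text{and}\qquad Q[X]=\sup_x\P[X=x].
\]

Pawlowski \cite{Paw} proved that $Q[S]\le 1/(n-1)$ if $A$ is a set and $B$ is not constant. Hunter, Pohoata and Zhu \cite{HPZ} brought in the \emph{multiplicity profile} of $B$, the list $\mu_1\ge\mu_2\ge\cdots$ of the multiplicities of its values, through the statistic $M(B)=\sum_i(i-1)^2\mu_i$.

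\begin{thm}[Hunter--Pohoata--Zhu]\label{thm:hpz}
If $A$ is a set and $M(B)>0$, then $Q[S]\le n^{-1+o(1)}M(B)^{-1/2}$. If $A$ and $B$ are multisets with $M(A)M(B)\ge n^{3+\varepsilon}$, then $Q[S]\lesssim_\varepsilon(\log n)^2\sqrt{n/(M(A)M(B))}$.
\end{thm}

For two sets, Do, Nguyen, Phan, Tran and Vu \cite{DNPTV} independently obtained $Q[S]\lesssim n^{-5/2}\log n$. That paper and the work of Berger, Berkowitz, Devlin and Vu \cite{BBDV} also contain estimates for intervals. We will treat intervals as well. Write $Q_L[X]=\sup_x\P[x\le X<x+L]$, and call a multiset \emph{separated} if its distinct values are at least $1$ apart. Every multiset becomes separated after a dilation, so the bounds on $Q_1[S]$ in terms of profiles below also bound $Q[S]$ for arbitrary real multisets.

Our main result answers the opening question for all profiles. To state it, set aside all copies of one most frequent value of $A$, and split the rest into sets called \emph{layers}: the $m$th layer contains one copy of each remaining value of multiplicity at least $m$. The \emph{weight} $u_i$ of $a_i$ is the size of its layer, or $0$ if $a_i$ was set aside. Define the weights $v_j$ of $B$ in the same way. Up to order, these weights depend only on the profiles $\lambda$ of $A$ and $\mu$ of $B$. Put
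\[
\Phi(\lambda,\mu)=\E\Bigl[\Bigl(1+\sum_{j=1}^n U_j^2v_j^2\Bigr)^{-1/2}\Bigr],
\]
where $U_1,\dots,U_n$ are independent uniform samples from the list $u_1,\dots,u_n$. Finally, call a multiset \emph{standard} if its values, in nonincreasing order of multiplicity, are $0,1,-1,2,-2,\dots$. Exchanging $A$ and $B$ does not change the law of $S$, so we may assume $\lambda_1\le\mu_1$.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be separated multisets of size $n$ with profiles $\lambda$ and $\mu$, where $\lambda_1\le\mu_1$. Then
\[
Q_1[S]\lesssim\Phi(\lambda,\mu).
\]
If $A$ and $B$ are standard, then $Q[S]\gtrsim\Phi(\lambda,\mu)$. Hence the maximum of $Q[S]$ over all real multisets with profiles $\lambda$ and $\mu$ is within an absolute constant factor of $\Phi(\lambda,\mu)$.
\end{thm}

In terms of $M$, this gives the optimal form of both parts of Theorem~\ref{thm:hpz}.

\begin{cor}\label{cor:M}
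Let $A$ and $B$ be separated multisets of size $n$ with $M(A)M(B)>0$. If $A$ is a set, then
\[
Q_1[S]\lesssim\frac1{n\sqrt{M(B)}}.
\]
In general,
\[
Q_1[S]\lesssim\sqrt{\frac n{M(A)M(B)}}+\exp\Bigl(-\frac{(M(A)M(B))^{1/3}}n\Bigr),
\]
and the second term can be dropped if $M(A)M(B)\ge8(n\log n)^3$.
\end{cor}

The last threshold has the right order. Indeed, let $A=B$ consist of $1,\dots,r$ and $n-r$ zeros, where $r^2\sim\frac12n\log n$. Then $M(A)M(B)\asymp(n\log n)^3$, but $\P[S=0]=\binom{n-r}r/\binom nr=n^{-1/2+o(1)}$.

The sum in the definition of $\Phi$ has mean of order $M(A)M(B)/n$. Below the threshold, however, $\Phi$ can be governed by the lower tail of this sum, and new behaviour appears. For example, suppose that each multiset has $r$ values of multiplicity one, where $n^{1/3}\le r\le n^{1/2}$, and two further values of equal multiplicity. Then $\Phi\asymp r^{-3/2}$. Logarithms can also be necessary: if $\mu=(n-2,2)$ and $\lambda_i\asymp\sqrt{n/i}$, then $\Phi\asymp(\log n)/n$.

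In the classical Littlewood--Offord problem, the bound of S\'ark\"ozy and Szemer\'edi \cite{SS} for distinct coefficients is the first of a series of bounds, due to Hal\'asz \cite{Hal}, that improve indefinitely as the coefficients satisfy fewer additive relations. The last section of \cite{HPZ} asks for a strengthening of Theorem~\ref{thm:hpz} with this feature. Our second theorem provides one. Let
\[
\rho_k(A)=Q_1[X_1+\dots+X_k],
\]
where the $X_i$ are independent uniformly random elements of $A$.

\begin{thm}\label{thm:prod}
There is an absolute constant $c>0$ with the following property. If $A$ and $B$ are separated multisets of size $n$, and $k,\ell$ are positive integers with $k\ell\le cn$ and $\rho_k(A),\rho_\ell(B)\le1/2$, then
\[
Q_1[S]\lesssim\rho_k(A)\,\rho_\ell(B)\sqrt{k\ell/n}.
\]
\end{thm}

The implied constant does not depend on $k$ or $\ell$. By dilation, the theorem holds for arbitrary real multisets if $Q_1$ is replaced by $Q$, both in the conclusion and in the definition of $\rho$. Let $E_r(A)$ count the solutions of $x_1+\dots+x_r=x_1'+\dots+x_r'$ in $A$. Taking $k=2r$ and $\ell=2r'$ and using Cauchy--Schwarz, we get for any two sets
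\[
Q[S]\lesssim_{r,r'}E_r(A)\,E_{r'}(B)\,n^{-2r-2r'-1/2}.
\]
If all $k$-term sums from $A$ are distinct up to reordering, and likewise all $\ell$-term sums from $B$, the theorem gives $Q[S]\lesssim_{k,\ell}n^{-k-\ell-1/2}$. This is sharp for every fixed $k$ and $\ell$. Indeed, Bose and Chowla \cite{BC} constructed such sets of integers with diameters $O_k(n^k)$ and $O_\ell(n^\ell)$, and for these Chebyshev's inequality gives a matching lower bound.

Both theorems rest on Proposition~\ref{prop:bilinear}, a higher-order energy estimate for products that has no logarithmic loss. It replaces the incidence geometry used in \cite{HPZ}, where the search for such an estimate was proposed. Its proof is a robust version of an argument of Pohoata \cite{Poh}, who played the smallest gap of one set against the diameter of the other to show that sums of two products take many values. We pass from permutations to independent variables using a permanent inequality of Roos \cite{Roos}.

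\subsection*{Notation}
The constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript is shown. We write $e(x)=\exp(2\pi\mathrm ix)$, and $\widehat C(\xi)$ is the average of $e(\xi x)$ over a multiset $C$. Throughout, $\phi(\xi)=\E e(\xi S)$. Indices of $A$ are \emph{rows}, indices of $B$ are \emph{columns}, and $\pi$ is identified with the matching $\{(i,\pi(i))\}$. The nonincreasing rearrangement of a real function $f$ on $[0,1]$ is $f^*$.

\section{Proofs}

\subsection{Preliminaries}
We use two standard Fourier estimates for concentration functions (see \cite{Ess}) and two bounds for permanents.

\begin{fact}\label{fact:esseen}
Let $X$ be a real random variable, $X'$ an independent copy, $\cE$ an event and $L>0$. Then
\begin{align}
\sup_x\P[x\le X<x+L,\ \cE]&\lesssim L\int_0^{1/L}\bigl|\E[e(\xi X)\one_\cE]\bigr|\,d\xi,\label{eq:ess}\\
L\int_0^{2/L}|\E e(\xi X)|^2\,d\xi&\lesssim Q_L[X-X']\le Q_L[X].\label{eq:fej}
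\end{align}
\end{fact}

\begin{fact}\label{fact:per}
Write $p(Z)=\per(Z)/N!$ for a square matrix $Z$ of order $N$. Let $Z$ be a complex $n\times n$ matrix.
\begin{enumerate}
\item[(a)] \textup{(Roos \cite{Roos})} If $J_1,\dots,J_r$ partition the columns, then $|p(Z)|^2\le\prod_m\E|p(Z[I_m,J_m])|^2$, where $I_m$ is a uniformly random set of $|J_m|$ rows. The case of singletons is in \cite{CLL}.
\item[(b)] \textup{(Marcus--Minc \cite{MM})} $|\per Z|\le\|Z\|^n$, where $\|\cdot\|$ is the Euclidean operator norm.
\end{enumerate}
\end{fact}

We also need Hoeffding's formula \cite{Hoe}. For a complex $N\times N$ array $y$ and a uniform permutation $\sigma$,
\begin{equation}\label{eq:hoe}
\Var\sum_iy_{i\sigma(i)}=\frac{N-1}4\,\E_{i\ne i',\,j\ne j'}|y_{ij}-y_{ij'}-y_{i'j}+y_{i'j'}|^2\le\frac1{N-1}\sum_{i,j}|y_{ij}|^2.
\end{equation}
By \emph{rearrangement} we mean the inequality $\int_0^1\prod f_m\le\int_0^1\prod f_m^*$ for nonnegative functions $f_m$.

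Two elementary estimates will recur. First,
\begin{equation}\label{eq:third}
\delta+(1-\delta)z\le\max(z,\delta)^{1/3}\qquad(0<\delta\le1/2,\ z\le1).
\end{equation}
Indeed, with $y=\max(z,\delta)$, the left side is at most $2y-y^2$ if $y\le1/2$, and at most $(1+y)/2$ otherwise. Second, given $0<c\le1$, define $R=R_c\in(0,1)$ by $R^2=\zeta^{1/c}/3$, with $\zeta$ uniform on $(0,1)$. Then
\begin{equation}\label{eq:R}
\E R^{-c}\le4\qquad\text{and}\qquad(1+y^2)^{-c}\le\E(1-R^2y^2)_+.
\end{equation}
For $y^2\ge3$ the last expectation is $3^c|y|^{-2c}/(1+c)$, which proves the inequality there. For $y^2\le3$ it is linear in $y^2$, and the inequality follows by convexity.

Let $\Delta_A$ be the difference of two independent uniform elements of $A$. Define $\Delta_B$ similarly and independently, and put
\[
h(\xi)=\E e(\xi\Delta_A\Delta_B)=\E|\widehat A(\xi\Delta_B)|^2\in[0,1],\qquad\psi=1-h.
\]
The exact constant $1/4$ in the next lemma is essential for Theorem~\ref{thm:main}.

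\begin{lem}\label{lem:cf}
For $n\ge2$ we have $|\phi|\le h^{n/100}$ and $|\phi|\lesssim e^{-n\psi/4}+\exp(-n^{1/10}/12)$.
\end{lem}

\begin{proof}
Let $Z$ have entries $z_{ij}=e(\xi a_ib_j)$, so that $\phi=p(Z)$. For $2\le N\le n$, choose uniformly a set $I$ of $N$ rows, a set $J$ of $N$ columns and a bijection $\sigma\colon I\to J$. Put $F=\prod_{i\in I}z_{i\sigma(i)}$ and
\[
V_N=\E\Var[F\mid I,J]=1-\E|p(Z[I,J])|^2.
\]
Apply Fact~\ref{fact:per}(a) with $\lfloor n/N\rfloor$ blocks of size $N$, bounding the factor of any remaining block by $1$. Averaging over the choice of blocks gives
\begin{equation}\label{eq:blocks}
|\phi|\le\exp\bigl(-\tfrac12\lfloor n/N\rfloor V_N\bigr).
\end{equation}
Direct calculation gives $V_2=\frac12(\frac n{n-1})^2\psi$, so $|\phi|\le e^{-n\psi/12}$. This proves the first bound when $h\ge e^{-8}$. When $h<e^{-8}$, we use $\|Z\|^4\le\operatorname{tr}((ZZ^*)^2)=n^4h$ and Fact~\ref{fact:per}(b) to get $|\phi|\le(eh^{1/4})^n\le h^{n/8}$.

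For the second bound we may now assume that $n$ is large and $n\psi\le n^{1/10}$. Replacing $z_{ij}$ by $e(\xi(a_i-a_{i_0})(b_j-b_{j_0}))$ changes no $V_N$. For a suitable choice of $i_0,j_0$, the numbers $y_{ij}=z_{ij}-1$ then satisfy $n^{-2}\sum|y_{ij}|^2\le2\psi$. Let $F'=1+\sum_{i\in I}y_{i\sigma(i)}$. Telescoping twice gives $|F-F'|\le\sum_{i<i'}|y_{i\sigma(i)}y_{i'\sigma(i')}|$, whence $\|F-F'\|_2\le2N^2\psi$. If $V_N'$ is defined with $F'$ in place of $F$, then $V'_N=(N-1)V'_2$ by \eqref{eq:hoe}. Therefore
\[
\sqrt{V_N}\ge\sqrt{(N-1)\psi/2}-O(N^2\psi).
\]
For $N=\lceil n^{1/5}\rceil$ this gives $\frac12\lfloor n/N\rfloor V_N\ge\frac14n\psi(1-O(n^{-3/20}))\ge\frac14n\psi-O(1)$, and \eqref{eq:blocks} completes the proof.
\end{proof}

\subsection{A bilinear estimate}

\begin{prop}\label{prop:bilinear}
Let $X$ and $Y$ be independent, finitely supported real random variables with $|X|,|Y|\ge1$. Then
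\[
\int_0^2|\E e(\xi XY)|^{25}\,d\xi\lesssim Q_1[X]\,Q_1[Y].
\]
\end{prop}

\begin{proof}
Let $u=\lfloor1/Q_1[X]\rfloor$ and $v=\lfloor1/Q_1[Y]\rfloor$. For almost every $\theta\in(0,1)$, the quantiles of $X$ at the levels $(\theta+i)/u$, $0\le i<u$, are at least $1$ apart. So the law of $X$ is a mixture of uniform laws on separated $u$-element sets, and similarly for $Y$. By convexity, we may assume that $X$ and $Y$ are uniform on separated sets $A$ and $B$ of sizes $u$ and $v$. It suffices to show, for $0<\eta\le1$, that
\[
\Gamma=\{\xi\in[0,2]:|\E e(\xi XY)|\ge\eta\}
\]
has measure $O(\eta^{-24}/(uv))$. Let $k=\lceil200\eta^{-2}\rceil$. If $v<k^3$, then by \eqref{eq:fej},
\[
\eta^2|\Gamma|\le\E\int_0^2|\widehat A(\xi Y)|^2\,d\xi\lesssim\frac1u\le\frac{k^3}{uv},
\]
which is enough. By symmetry we may thus assume $u,v\ge k^3$.

Discard fewer than $k^2$ elements from each set to make both sizes divisible by $k^2$. For $\xi\in\Gamma$, the average of $e(\xi xy)$ over the remaining pairs still has modulus at least $\eta/2$. Cut $A$ into \emph{pieces} of $k$ consecutive elements, and cut $B$ into $k^2$ equally large pieces of consecutive elements. In each set, sort the pieces by increasing diameter and group them, in this order, into $k$ equally large parts. Call the parts $A_1,\dots,A_k$ and $B_1,\dots,B_k$.

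For $\xi\in\Gamma$, the average of $e(\xi xy)$ has modulus at least $\eta/4$ on at least $\eta k^2/4\ge2k$ of the sets $A_p\times B_q$. Two of these have the same value of $p-q$, so they are $A_p\times B_q$ and $A_{p'}\times B_{q'}$ with $p<p'$ and $q<q'$. Fix one of the at most $k^4$ choices of these indices, and let $\Gamma'$ be the set of $\xi\in\Gamma$ for which it works.

Let $g\ge1$ and $d\ge1$ be the largest diameters of pieces of $A_p$ and of $B_q$, respectively. Let $a$ be the difference of two independent uniform elements of one random piece of $A_p$. Independently, let $b$ be the difference of two independent uniform elements of $B_{q'}$. Then $\P[a=0]=1/k$. Also $\P[|b|<d]\le3/k$, since $B_{q'}$ consists of $k$ pieces of diameter at least $d$. For $\xi\in\Gamma'$, Cauchy--Schwarz gives $\E|\widehat{B_q}(a\xi)|\ge\eta^2/16$ and $\E|\widehat{A_{p'}}(b\xi)|\ge\eta^2/16$. As $3/k\le\eta^2/32$, it follows that
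\begin{equation}\label{eq:ab}
\E\Bigl[\one_{1\le|a|\le g,\ |b|\ge d}\,\bigl|\widehat{B_q}(a\xi)\widehat{A_{p'}}(b\xi)\bigr|^2\Bigr]\gtrsim\eta^8.
\end{equation}

Now fix $a,b$ with $1\le|a|\le g$ and $|b|\ge d$. We count the pairs $(x,y)\in A_{p'}\times B_q$ for which $bx+ay$ lies in a given half-open unit interval. There are $k$ choices for the piece containing $y$. Each confines $x$ to an interval of length $(gd+1)/d\le2g$, which meets at most four pieces of $A_{p'}$. Then $x$ determines $y$. Hence there are at most $4k^2$ pairs, and \eqref{eq:fej} gives
\[
\int_0^2\bigl|\widehat{B_q}(a\xi)\widehat{A_{p'}}(b\xi)\bigr|^2\,d\xi\lesssim\frac{k^2}{|A_{p'}||B_q|}\lesssim\frac{k^4}{uv}.
\]
Together with \eqref{eq:ab}, this yields $|\Gamma|\lesssim k^8\eta^{-8}/(uv)\lesssim\eta^{-24}/(uv)$.
\end{proof}

Hal\'asz's method of adding level sets \cite{Hal} converts this into the form we need.

\begin{lem}\label{lem:level}
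There is an absolute constant $c_0\in(0,1)$ such that the following holds. Let $X,Y$ be as in Proposition~\ref{prop:bilinear}, with $Q_1[X]Q_1[Y]\le4/w$. Then $\chi(\xi)=\re\E e(\xi XY)$ satisfies
\[
\chi^*(x)\le(1+w^2x^2)^{-c_0}\qquad(0<x<1).
\]
\end{lem}

\begin{proof}
The function $f(\xi)=\sqrt{1-\chi(\xi)}=\|1-e(\xi XY)\|_2/\sqrt2$ is continuous, even and subadditive. Since $|XY|\ge1$, we have $\int_0^1\chi<1/6$, so $f$ takes every value in $[0,1/2]$ on $[0,1]$. Given $0<\delta\le1/10$, choose $\xi_i\in[0,1]$ with $f(\xi_i)=3i\delta$ for $0\le i\le1/(6\delta)$. The translates of $\{\xi\in[0,1]:f\le\delta\}$ by the $\xi_i$ are disjoint. They lie in $\{\xi\in[0,2]:f\le3/5\}$, which has measure $O(1/w)$ by Proposition~\ref{prop:bilinear}. So each translate has measure $O(\delta/w)$. Using this for $\eta\ge0.99$ and the proposition for smaller $\eta$, we find an absolute constant $C$ with
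\[
|\{\xi\in[0,1]:\chi\ge\eta\}|\le C\eta^{-25}\sqrt{1-\eta}\,/w\qquad(0<\eta\le1).
\]
If $\chi^*(x)=\eta>0$, it follows that $1+w^2x^2\le\eta^{-50}(1+C^2(1-\eta))\le\eta^{-50-C^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Put $\alpha=\rho_k(A)$ and $\beta=\rho_\ell(B)$. Increasing $k$ and $\ell$ does not increase these numbers. By the Kolmogorov--Rogozin inequality (see \cite{Ess}), a sum of $C$ independent copies of a variable with $Q_1\le1/2$ has $Q_1\lesssim C^{-1/2}$. So after multiplying $k$ and $\ell$ by a constant, and using symmetry, we may assume $\alpha\le\beta\le1/8$. By taking $c$ small, we can make $m=n/(100k\ell)$ exceed any given constant.

Let $X$ be a sum of $k$ copies of $\Delta_A$ and $Y$ a sum of $\ell$ copies of $\Delta_B$, all independent. Two applications of Jensen's inequality give
\[
\E e(\xi XY)=\E|\widehat B(\xi X)|^{2\ell}\ge\bigl(\E e(\xi X\Delta_B)\bigr)^\ell=\bigl(\E|\widehat A(\xi\Delta_B)|^{2k}\bigr)^\ell\ge h^{k\ell}.
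\]
The event $|X|,|Y|\ge1$ has probability at least $1-4\beta$. Conditionally on it, Lemma~\ref{lem:level} applies with $w=1/(\alpha\beta)$; let $\chi$ be the resulting function. By Lemma~\ref{lem:cf} and \eqref{eq:third}, $|\phi|\le\max(\chi,4\beta)^{m/3}$. Splitting the integral according to whether $\chi\ge4\beta$, we obtain
\[
\int_0^1|\phi|\le\int_0^1(1+w^2x^2)^{-c_0m/3}\,dx+(4\beta)^{m/6}\int_0^1|\phi|^{1/2}\lesssim\frac\beta{\sqrt m}\Bigl(\alpha+\int_0^1|\phi|^{1/2}\Bigr).
\]
By \eqref{eq:ess}, it remains to prove that $\int_0^1|\phi|^{1/2}\lesssim\alpha$.

Let $n-t$ be the largest multiplicity in $B$. From $(1-t/n)^\ell\le\beta$ we get $t\ge n/(2\ell)$. Put $r=\min(t,\lfloor n/2\rfloor)$ and $N=\lfloor n/r\rfloor\ge2$, so that $r\ge mk$. There are $r$ disjoint blocks of $N$ columns such that, in the $j$th block, $N-1$ entries of $B$ are equal and the last differs from them by some $d_j$ with $|d_j|\ge1$. If $t\le n/2$, use the most frequent value for the $N-1$ equal entries. Otherwise $N=2$, and we sort $B$ and pair position $j$ with position $j+\lceil n/2\rceil$.

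The factor of the $j$th block in Fact~\ref{fact:per}(a) is
\[
\E_I\Bigl|\frac1N\sum_{i\in I}e(\xi d_ja_i)\Bigr|^2\le\frac1N+\Bigl(1-\frac1N\Bigr)|\widehat A(d_j\xi)|^2.
\]
Hence \eqref{eq:third} and H\"older's inequality give
\[
\int_0^1|\phi|^{1/2}\le\max_j\int_0^1|\widehat A(d_j\xi)|^{r/6}\,d\xi+N^{-r/12}.
\]
The first term is $O(\alpha)$ by \eqref{eq:fej}, as $r/6\ge2k$. Since $r/k$ is large and $n/r\ge2$, the second is at most $(r/n)^{r/24}\le(k/(en))^k\le k!/n^k\le\alpha$.
\end{proof}

\subsection{Tame profiles}
We turn to Theorem~\ref{thm:main}. Translate $A$ and $B$ so that the values set aside are $0$; this only translates $S$. The numbers of nonzero entries are then $s=n-\lambda_1$ and $t=n-\mu_1\le s$. The case $t=0$ is trivial, so assume $t\ge1$. Number the rows and columns so that $u_1\ge\dots\ge u_n$ and $v_1\ge\dots\ge v_n$. Put $w_{ij}=u_iv_j$ and $W=(1+\sum_jU_j^2v_j^2)^{1/2}$, so that $\Phi=\E W^{-1}$. Define
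\begin{gather*}
G(x)=\E(1-U_1^2x^2)_+,\qquad P(x)=\prod_{j\le t}G(v_jx),\\
\Theta(x)=\sum_{j\le t}\bigl(1-G(v_jx)\bigr)=\frac1n\sum_{i,j}\min(1,w_{ij}^2x^2).
\end{gather*}
The product $\prod_j(1-U_j^2v_j^2x^2)_+$ lies between $(1-(W^2-1)x^2)_+$ and $e^{-(W^2-1)x^2}$. Consequently
\begin{equation}\label{eq:Phi}
\frac1{2u_1t^{3/2}}\le\Phi\asymp\int_0^1P\le\Psi:=\int_0^1e^{-\Theta}.
\end{equation}

Let $K\ge10$ be the absolute constant chosen in Lemma~\ref{lem:large} below, and let $t_0$ be a sufficiently large constant depending on $K$. Call the pair of profiles \emph{tame} if $t\ge t_0$ and $u_1\le t^K$. In this subsection the pair is tame, so $\Phi\ge t^{-K-2}$, and $o(\cdot)$ refers to $t\to\infty$. Put $\tau=t^{1/20}$, and call $x\in(0,1]$ \emph{relevant} if $\Theta(x)\le\log^2t$.

\begin{lem}\label{lem:sparse}
If $x$ is relevant and $w_{ij}x\ge1/\tau$, then at most $n/\tau$ rows have weight at least $u_i/\tau$, and at most $n/\tau$ columns have weight at least $v_j/\tau$. Moreover, $\Psi\asymp\Phi$.
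\end{lem}

\begin{proof}
Suppose that there are more than $n/\tau$ such rows. Pairing them with the $t$ nonzero columns gives $\tau\ge\Theta(x)\ge(t/\tau)\min(1,u_i^2x^2/\tau^2)$. Thus $u_ix\le\tau^{-8}$, and so $v_j\ge\tau^7$. Pairing the same rows with the $v_j$ columns in the layer of $j$ gives $\Theta(x)\ge v_j\tau^{-5}\ge\tau^2$, a contradiction. The argument for columns is the same, since $s\ge t$.

For relevant $x$ we deduce that $1-G(v_jx)\le\tau^{-2}+\tau^{-1}$ for all $j$. Hence $P(x)\ge\exp(-(1+4/\tau)\Theta(x))\gtrsim e^{-\Theta(x)}$. The other $x$ contribute at most $e^{-\log^2t}=o(\Phi)$ to $\Psi$.
\end{proof}

\begin{lem}\label{lem:tameup}
For separated multisets with tame profiles, $Q_1[S]\lesssim\Phi$.
\end{lem}

\begin{proof}
By \eqref{eq:ess}, Lemma~\ref{lem:cf} and Lemma~\ref{lem:sparse}, it suffices to show $\int_0^1e^{-n\psi/4}\lesssim\Psi$.

We decompose $\Delta_A$ according to the endpoint of larger weight. Give an ordered pair of rows $(p,p')$ the score $0$ if $a_p=a_{p'}$. Otherwise give it the score $1$, $1/2$ or $0$ according as $u_p>u_{p'}$, $u_p=u_{p'}$ or $u_p<u_{p'}$. For $i\le s$, take $p$ uniform in the layer of $i$ and, independently, $p'$ uniform in $[n]$. Let $\omega_i$ be the mean score, and let $D_i$ have the law of $a_p-a_{p'}$ biased by the score. Conditioning on $p'$ shows that $|D_i|\ge1$ and $Q_1[D_i]\le2/u_i$. We also have
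\begin{equation}\label{eq:omega}
\omega_i\ge\tfrac14\P[u_{p'}\le u_i],\qquad1-\omega_i\le\P[u_{p'}\ge u_i]+\frac s{nu_i}.
\end{equation}
For $u_i=1$, the first inequality uses that there are at least as many rows of weight $0$ as of weight $1$.

Define $\omega_j'$ and $D_j'$ from $B$ in the same way, and put $\chi_{ij}=\re\E e(\xi D_iD_j')$ with independent factors. The two orderings of a pair with unequal entries have total score $1$, so
\[
\frac{n\psi}4=\frac1n\sum_{i\le s,\ j\le t}\omega_i\omega_j'(1-\chi_{ij}).
\]
Let $\Theta_\omega(x)=\frac1n\sum\omega_i\omega_j'\min(1,w_{ij}^2x^2)$ and $R=R_{c_0}$. Rearrangement, Lemma~\ref{lem:level} and \eqref{eq:R}, followed by Jensen's inequality, give
\[
\int_0^1e^{-n\psi/4}\le\int_0^1e^{-\E\Theta_\omega(Rx)}\,dx\le e^{-\E\log R}\int_0^1\E\bigl[Re^{-\Theta_\omega(Rx)}\bigr]dx\lesssim\int_0^1e^{-\Theta_\omega}.
\]

It remains to compare $\Theta_\omega$ with $\Theta$. By \eqref{eq:omega}, $\omega_i\omega_j'\ge1/64$ for $i,j\le n/2$. Suppose a nonnegative $n\times n$ array is nonincreasing in $i$ for $i>n/4$ and nonincreasing in $j$ for $j>n/4$. Then at least $1/16$ of its sum comes from $i,j\le n/2$. In particular $\Theta_\omega\ge\Theta/1024$, so the irrelevant $x$ contribute $o(\Psi)$.

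Let $x$ be relevant. If $w_{ij}x\ge1$, then Lemma~\ref{lem:sparse} gives $i,j\le n/\tau$, and it bounds both terms in the second inequality of \eqref{eq:omega} by $1/\tau$. (For the last term, note that $u_i\le\tau$ forces $s\le n/\tau$.) Thus $\omega_i\omega_j'\ge1-4/\tau$, and these pairs contribute at most $4\tau^{-1}\log^2t\le1$ less to $\Theta_\omega(x)$ than to $\Theta(x)$. The observation above applies to the array $w_{ij}^2x^2\one_{w_{ij}x<1}$, so the other pairs retain at least $1/1024$ of their total contribution. Altogether $\Theta_\omega(x)\ge\Theta(x/32)-1$, and hence $\int_0^1e^{-\Theta_\omega}\lesssim\Psi$.
\end{proof}

In the lower bound, many scales of $x$ may contribute equally to $\Psi$, and their contributions must be collected at a single value of $S$. This is where the signs in a standard multiset are used. Its layer of size $u$ consists of the first $u$ terms of $1,-1,2,-2,\dots$. In particular, $|a_ib_j|\le w_{ij}$.

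\begin{lem}\label{lem:tamelow}
For standard multisets with tame profiles, $Q[S]\gtrsim\Phi$.
\end{lem}

\begin{proof}
\emph{Step 1: choosing a scale.} Under the probability density $e^{-\Theta}/\Psi$ on $[0,1]$, the set where $\Theta(x)-\Theta(x/2)>3$ has mass at most $2e^{-3}<1/2$. So there is an $x_0$ between the first and third quartiles that avoids this set. It satisfies
\begin{equation}\label{eq:x0}
\int_0^{x_0}e^{-\Theta}\ge\Psi/4,\qquad e^{-\Theta(x_0)}\ge\Psi/4,\qquad\Theta(x_0)-\Theta(x_0/2)\le3.
\end{equation}
Put $L=1/x_0$, $H=\{(i,j):w_{ij}>L\}$ and $\nu=|H|/n$. Then $\nu\le\Theta(x_0)\lesssim\log t$. Hence $x_0$ is relevant, and $i,j\le n/\tau$ for all $(i,j)\in H$.

Since $\Psi\ge xe^{-\Theta(x)}$, we have $\Theta(x_0)-\Theta(x)\le\log(4/x)$. Taking $x=1/(2y)$ with $y\ge L$ shows that $O(n\log(2y))$ pairs satisfy $L<w_{ij}\le y$. Summing dyadically,
\begin{equation}\label{eq:odd}
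\frac1n\sum_{(i,j)\in H}\frac1{w_{ij}}\lesssim1.
\end{equation}
Let $d_{ij}=a_ib_j\one_{(i,j)\notin H}$ and $S_0=\sum_id_{i\pi(i)}$. The last condition in \eqref{eq:x0} gives
\begin{equation}\label{eq:d}
\sum_{i,j}d_{ij}^2\le4nL^2,\qquad\text{and so}\qquad\sum_{i,j}|d_{ij}|\le2n^{3/2}L.
\end{equation}

\emph{Step 2: a Poisson model for $H$.} Let $T$ be a random multiset in which the elements of $H$ have independent Poisson multiplicities of mean $1/n$. Put $Y=Y(T)=\sum_{(i,j)\in T}a_ib_j$. We claim that
\begin{equation}\label{eq:Y}
Q_L[Y]\gtrsim L\Psi.
\end{equation}
The set $H$ is a union of products of two layers. In each product, all but at most one of the $w_{ij}$ elements can be paired so that paired elements have opposite values of $a_ib_j$. By \eqref{eq:odd}, $T$ avoids all unpaired elements with probability $\gtrsim1$. Conditionally on this, $Y=Y_1-Y_2$, where $Y_1$ is the sum of the positive terms and $Y_2$ is an independent copy of $Y_1$.

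Fix $x\le x_0$. With probability at least $\exp(-\frac1{2n}\#\{(i,j):w_{ij}x>1\})$, the sum $Y_1$ has no term with $w_{ij}x>1$. The sum of its other terms is independent of this event and has variance $\sigma^2\le\frac1n\sum_{w_{ij}x\le1}w_{ij}^2$. By Chebyshev's inequality, that sum lies in some interval of length $1/x$ with probability $\gtrsim(1+x^2\sigma^2)^{-1/2}\ge e^{-x^2\sigma^2/2}$. With \eqref{eq:ess}, this gives
\[
e^{-\Theta(x)/2}\lesssim Q_{1/x}[Y_1]\lesssim\frac1x\int_0^x|\E e(\xi Y_1)|\,d\xi.
\]
Square and integrate over $(0,x_0)$. Hardy's inequality and \eqref{eq:fej} yield
\[
\Psi\lesssim\int_0^{x_0}|\E e(\xi Y_1)|^2\,d\xi\lesssim Q_L[Y_1-Y_2]/L,
\]
which proves \eqref{eq:Y}.

Call a row or column \emph{heavy} if the average of $d_{ij}^2$ along it exceeds $L^2\tau^{-1/2}$. By \eqref{eq:d}, there are $O(\tau^{1/2})$ of these. Call $T$ \emph{good} if it is a matching of size at most $\log^2t$ that avoids all heavy rows and columns. The expected number of elements of $T$ in heavy rows or columns is $O(\tau^{-1/2})$. The expected number of pairs of elements of $T$ sharing a row or column, including repeated elements, is at most $2\nu/\tau$.

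Choose an interval $\Lambda$ of length $L$ with $\P[Y\in\Lambda]=Q_L[Y]$. For a Poisson variable $N$ of mean $1/n$ we have $\E[Nf(N)]=\frac1n\E f(N+1)$. Since adding elements to $T$ only translates $Y$, the two expectations above, restricted to the event $Y\in\Lambda$, are at most $Q_L[Y]$ times their unrestricted values. Also $\P[|T|>\log^2t]\le e^{-\log^2t}=o(\Psi)$. It follows that
\begin{equation}\label{eq:good}
\sum_{T\text{ good},\ Y(T)\in\Lambda}e^{-\nu}n^{-|T|}\ge(1-o(1))Q_L[Y]\gtrsim L\Psi.
\end{equation}

\emph{Step 3: switching.} We show that, for an absolute constant $C$ and every good $T\subseteq H$,
\begin{equation}\label{eq:switch}
\P\bigl[\pi\cap H=T,\ |S_0-\E S_0|\le CL\bigr]\ge\tfrac12e^{-\nu}n^{-|T|}.
\end{equation}
Let $k=|T|$, and choose $\pi_0$ uniformly among the $(n-k)!$ permutations containing $T$. Since $T$ is good, \eqref{eq:d} shows that the mean of $S_0(\pi_0)$ differs from $\E S_0$ by $O(kL\tau^{-1/4}+kLn^{-1/2})=o(L)$. By \eqref{eq:hoe}, its variance is $O(L^2)$. By Markov's inequality, $T'=(\pi_0\cap H)\setminus T$ is good with probability $1-o(1)$.

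If $T'$ is good, choose an independent uniform row $p$ for each $(i,j)\in T'$. With probability $1-o(1)$, the chosen rows are distinct and all satisfy $p,\pi_0(p)>n/\tau$. In that case replace each pair of edges $(i,j),(p,\pi_0(p))$ by $(i,\pi_0(p)),(p,j)$. The resulting permutation $\pi_1$ satisfies $\pi_1\cap H=T$. The expected absolute change in $S_0$ is $O(L(\tau^{-1/4}+n^{-1/2})\log^2t)=o(L)$, where the two terms come from the new and the removed edges. So for large $C$, with probability at least $1/2$ the procedure outputs a permutation in the event in \eqref{eq:switch}.

On the other hand, $\pi_1$ and $T'$ determine both $\pi_0$ and the chosen rows. Any given $\pi_1$ is therefore output with probability at most
\[
\frac1{(n-k)!}\sum_{T'\subseteq H}n^{-|T'|}\le\frac{e^\nu}{(n-k)!}.
\]
Thus the event contains at least $\frac12e^{-\nu}(n-k)!$ permutations, which proves \eqref{eq:switch}.

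Finally, $S=S_0+Y(\pi\cap H)$. By \eqref{eq:good} and \eqref{eq:switch}, $S$ lies in a fixed interval of length $O(L)$ with probability $\gtrsim L\Psi$. As $S$ is an integer and $L\ge1$, we get $Q[S]\gtrsim\Psi\gtrsim\Phi$.
\end{proof}

\subsection{The remaining profiles}
Suppose now that the profiles are not tame. Theorem~\ref{thm:main} is trivial for bounded $n$, so we may assume that $n$ is large, and then $n>t^K$. Let $i_1,\dots,i_t$ be independent uniform rows, and put $U_j=u_{i_j}$ and $S'=\sum_{j\le t}a_{i_j}b_j$. Let $\cD$ be the event that these rows are distinct. Then $\P[\cD]\ge1/2$, and $S$ has the law of $S'$ given $\cD$. Let $\cE$ be the event that $U_j>t^K$ for some $j\le t$.

\begin{lem}\label{lem:large}
If $K$ is a sufficiently large absolute constant and $t\ge t_0$, then
\[
\sup_y\P[y\le S'<y+1,\ \cE]\lesssim\Phi.
\]
\end{lem}

\begin{proof}
Partition the rows into \emph{cells} as follows. Each layer of size at least $2$ is a cell. Each layer of size $1$ forms a cell together with its own zero row; there are enough zero rows for this. The remaining zero rows are singleton cells. Let $C_j$ be the set of entries in the cell of $i_j$, so that $|C_j|\ge U_j$. The cells of $i_1,\dots,i_t$ determine $\cE$, so by \eqref{eq:ess} the probability in question is
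\[
\lesssim\E\Bigl[\one_\cE\int_0^1\prod_{j\le t}|\widehat{C_j}(b_j\xi)|\,d\xi\Bigr].
\]
By exchangeability, this is unchanged if we permute the $b_j$ at random within each layer of $B$. The singleton case of Fact~\ref{fact:per}(a) then allows us to replace the $j$th factor by $F_j(\xi)=(\E_b|\widehat{C_j}(b\xi)|^2)^{1/2}$, with $b$ uniform in the layer of $b_j$.

If $m=|C_j|\ge2$, then $F_j^2=\frac1m+(1-\frac1m)\chi$, where Lemma~\ref{lem:level} applies to $\chi$ with $w=mv_j$. By \eqref{eq:third} and the bound $1/m\le(1+m^2)^{-1/3}$, there is an absolute constant $c_1\in(0,1)$, independent of $K$, with
\[
\prod_jF_j^*(x)\le F(x):=\prod_j\bigl(1+U_j^2\min(1,v_jx)^2\bigr)^{-2c_1}.
\]
Choose $K\ge\max(10,1+1/c_1)$. On $\cE$, for $1/t\le x\le1$, we then have $F(x)\le t^{-2}$, and so $F(x)\le t^{-1}F(x/t)^{1/2}$. Thus $\int_0^1F\le2\int_0^{1/t}F^{1/2}$ on $\cE$, and $v_jx\le1$ in the last integral. Put $R=R_{c_1}$ and $\bar G(x)=\frac1t\sum_{j\le t}G(v_jx)$. By rearrangement, \eqref{eq:R}, AM--GM and Minkowski's inequality, our probability is
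\[
\lesssim\int_0^1\prod_j\E(1+U_j^2v_j^2x^2)^{-c_1}\,dx\le\int_0^1\bigl(\E\bar G(Rx)\bigr)^t\,dx\le\bigl(\E R^{-1/t}\bigr)^t\int_0^1\bar G^t.
\]
Since $t\ge1/c_1$, we have $(\E R^{-1/t})^t\le(\E R^{-c_1})^{1/c_1}\lesssim1$.

By \eqref{eq:Phi}, it now suffices to prove that $\bar G(x)^t\le eP(x)+P(x/v)/v$, where $v=v_1$. Let $\epsilon_j=1-G(v_jx)/G(x)\ge0$ and $D=\sum_{j\le t}\epsilon_j$, so that $\bar G(x)^t\le G(x)^te^{-D}$. If $D\ge\log v$, this is at most $G(x)^t/v\le P(x/v)/v$. Otherwise, the largest $\epsilon_j$ occurs at least $v$ times, so $\epsilon_j\le D/v\le1/2$ and $\sum\epsilon_j^2\le D^2/v\le1$. Then $P(x)=G(x)^t\prod(1-\epsilon_j)\ge G(x)^te^{-D-1}$, as required.
\end{proof}

\begin{lem}\label{lem:largelow}
For standard multisets, $Q[S]\gtrsim\frac12\E f-t^4/n^2$, where $f=1/\max(t^3,W)$.
\end{lem}

\begin{proof}
Condition on $\cD$, and on the layer (or the set of zero rows) containing each $i_j$. Let $\zeta_1,\dots,\zeta_t$ be independent and uniform on $[-1/2,1/2]$. We can generate the nonzero $a_{i_j}$ in turn, by taking the element at relative position $\zeta_j+1/2$ in the sorted list of unused elements of the prescribed layer. Fewer than $t$ elements have been used, so $a_{i_j}=U_j\zeta_j+O(t)$. Hence $S'=\sum_jb_jU_j\zeta_j+O(t^3)$.

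The last sum is symmetric and unimodal, with variance at most $W^2$. It therefore lies in $[-t^3,t^3]$ with probability $\gtrsim t^3f$. Averaging, and using that $S$ is an integer, gives $Q[S]\gtrsim\E[f\one_\cD]$.

It remains to bound the contribution of collisions to $\E f$. Let $j<j'$ and $i\le n-t^2$. Replacing $i_{j'}=i$ by any later row does not decrease $f$, so
\[
\E[f\one_{i_j=i_{j'}=i}]\le t^{-2}\,\E[f\one_{i_j=i}].
\]
Summed over $j,j'$ and $i$, these collisions contribute at most $\frac12\E f$. A collision in the last $t^2$ rows has probability at most $t^4/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:tameup} and~\ref{lem:tamelow} cover tame profiles, so we remain in the setting of this subsection. By \eqref{eq:Phi}, $t^4/n^2=o(\Phi)$ as $n\to\infty$.

Suppose first that $t<t_0$. Given the layers of the $i_j$, the terms of $S'$ are independent, and a term with $U_j\ge1$ is uniform on a separated set of size $U_j$. Hence $Q_1[S]\le2\,\E[1/\max(1,U_1,\dots,U_t)]\lesssim\Phi$. The lower bound follows from Lemma~\ref{lem:largelow}, since $f\asymp1/W$.

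Now let $t\ge t_0$, and put $\Phi_0=\E[W^{-1}\one_{\cE^c}]$. We claim that
\begin{equation}\label{eq:small}
\sup_y\P[y\le S'<y+1,\ \cD\setminus\cE]\lesssim\Phi_0+n^{-4},
\end{equation}
and that $Q[S]\gtrsim\Phi_0-n^{-4}$ for standard multisets. Let $A'$ be obtained from $A$ by deleting the layers of size greater than $t^K$, and let $n'=|A'|$. If $n'<t^3$, then $\P[\cE^c]\le(t^3/n)^t\le n^{-4}$, and both claims are trivial.

Otherwise $\P[\cD\mid\cE^c]\ge1/2$. Given $\cD\setminus\cE$, the sum $S'$ is the permutation sum of $A'$ and of the multiset $B'$ consisting of $b_1,\dots,b_t$ and $n'-t$ zeros. Zero is still a most frequent value in both multisets, the surviving weights are unchanged, and standard multisets remain standard. If $A'$ has at least $t$ nonzero entries, the new pair is tame and its value of $\Phi$ is $\E[W^{-1}\mid\cE^c]$. Both claims then follow from Lemmas~\ref{lem:tameup} and~\ref{lem:tamelow}. If not, then $\P[S'=0\mid\cD\setminus\cE]$ and $\E[W^{-1}\mid\cE^c]$ are both at least $1-t^2/n'\ge1/2$, and the claims follow again.

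The upper bound in the theorem now follows from \eqref{eq:small} and Lemma~\ref{lem:large}. For the lower bound, $f=1/W$ on $\cE$, so Lemma~\ref{lem:largelow} gives $Q[S]\gtrsim\Phi-\Phi_0-o(\Phi)$. Adding this to $Q[S]\gtrsim\Phi_0-o(\Phi)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:M}]
We may assume $\lambda_1\le\mu_1$; this is automatic when $A$ is a set. Write $M=M(A)M(B)$. A layer of size $u$ contributes $1^2+\dots+u^2\le u^3$ to $M(A)$, so $\sum_{i,j}w_{ij}^2\ge M$. If $w_{11}x\le1$, this gives $n\Theta(x)\ge Mx^2$. At least $w_{11}$ pairs have $w_{ij}=w_{11}$, so if $w_{11}x>1$ then
\[
n\Theta(x)\ge n\Theta(1/w_{11})\ge\max(w_{11},M/w_{11}^2)\ge M^{1/3}.
\]
Hence $P(x)\le e^{-Mx^2/n}+e^{-D}$, where $D=M^{1/3}/n$. The general bound follows from Theorem~\ref{thm:main} and \eqref{eq:Phi}. If $D\ge2\log n$, then $e^{-D}\le e^{-D/2}/n\lesssim1/(nD^{3/2})=\sqrt{n/M}$.

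If $A$ is a set, then $M(A)\asymp n^3$. The same bound on $P$ shows that its integral over $[0,1/(n-1)]$ is $O(1/(n\sqrt{M(B)}))$. For larger $x$ we have $P(x)=n^{-t}\le2^{1-t}/n$, which obeys the same bound because $M(B)\le t^3$.
\end{proof}

\section{Concluding Remarks}

For two sets, Corollary~\ref{cor:M} gives $Q[S]\lesssim n^{-5/2}$. This is the order conjectured in \cite{HPZ}. That conjecture also specifies the leading constant $12/\sqrt{2\pi}$, which our argument does not give.

Since $\rho_k(A)\ge k!/n^k$, Theorem~\ref{thm:prod} can give exponentially small bounds but never factorially small ones. Lemma~\ref{lem:cf} retains more information. Together with Fact~\ref{fact:esseen}, it gives $Q[S]\lesssim Q[Z_1+\dots+Z_{\lfloor n/200\rfloor}]$ for all multisets, where the $Z_i$ are independent copies of $\Delta_A\Delta_B$. We do not know natural conditions on $A$ and on $B$ separately that describe the range below the exponential one.

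Finally, the proof of Proposition~\ref{prop:bilinear} depends on the ordering of the real line. One may ask whether Theorems~\ref{thm:main} and~\ref{thm:prod} remain true for point masses over $\mathbb F_p$, with an extra term $O(1/p)$ in the upper bounds.

\end{document}
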